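\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\dbarb}{\overline{\partial}_b}
\newcommand{\boxb}{\square_b}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of Yung's inequalities]{A short proof of Yung's $L^1$ inequalities\\ for H\"ormander vector fields and $(0,q)$ forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yung derived Gagliardo-Nirenberg inequalities for $\dbarb$ on CR manifolds of finite type from an $L^1$ duality inequality for vector fields satisfying H\"ormander's condition. We give a short proof of this duality inequality, with the same sharp exponent, in a stronger form that allows the vector fields to be linearly dependent. One linear ordinary differential equation replaces the lifting theorem, the approximation by homogeneous groups and the Campbell-Hausdorff formula. Beyond calculus, the proof uses only the maximal theorem on the real line.
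\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bourgain-Brezis \cite{BB} and Lanzani-Stein \cite{LS}, the $L^{N/(N-1)}$ norm of a compactly supported smooth $q$ form $u$ on $\R^N$ is controlled by the $L^1$ norms of $du$ and $d^*u$, provided $q \notin \{1,N-1\}$. The underlying fact is that an integrable vector field with integrable divergence can be paired with functions in $W^{1,N}$, although these need not be bounded:
$$
\left|\int_{\R^N} F\,\Phi\,dx\right| \lesssim \|F\|_{L^1}\|\nabla\Phi\|_{L^N} + \|\Div F\|_{L^1}\|\Phi\|_{L^N}.
$$
Van Schaftingen \cite{VS} found an elementary proof of this by slicing $\R^N$ into hyperplanes. Chanillo and Van Schaftingen \cite{CVS} carried the argument over to stratified groups, and Yung \cite{Y} to general H\"ormander vector fields.

To state Yung's theorem, let $X_1,\dots,X_n$ be smooth real vector fields near $0 \in \R^N$. Denote by $V_j$ the subspace of $\R^N$ generated by the values at $0$ of their commutators of length at most $j$, with $V_0=\{0\}$. We assume H\"ormander's condition, that $V_r = \R^N$ for some $r$, and put
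$$
Q = \sum_{j=1}^r j\,(\dim V_j - \dim V_{j-1}).
$$
We write $\nabla_b\Phi = (X_1\Phi,\dots,X_n\Phi)$ and $\|\Phi\|_{NL^p_1} = \|\nabla_b\Phi\|_{L^p}+\|\Phi\|_{L^p}$. Functions may take complex values.

\begin{thm}[{\cite[Theorem 1]{Y}}]\label{thm:A}
If $X_1(0),\dots,X_n(0)$ are linearly independent, there are a neighborhood $U$ of $0$ and a constant $C$ such that
$$
\left|\int_U f_1\Phi\,dx\right| \leq C\left(\|f\|_{L^1}\|\Phi\|_{NL^Q_1} + \|g\|_{L^1}\|\Phi\|_{L^Q}\right)
$$
for all $f_1,\dots,f_n,\Phi \in C^\infty_c(U)$, where $g = X_1f_1+\dots+X_nf_n$.
\end{thm}

Our purpose is to prove this by a short and self-contained argument. The argument gives the following stronger statement.

\begin{thm}\label{thm:B}
Whether or not the $X_j$ are linearly independent, there are a neighborhood $U$ of $0$ and a constant $C$ such that, for all $f_1,\dots,f_n,\Phi \in C^\infty_c(U)$, the vector field $F = f_1X_1+\dots+f_nX_n \colon U \to \mathbb{C}^N$ satisfies
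$$
\left|\int_U F\,\Phi\,dx\right| \leq C\left(\|f\|_{L^1}\|\nabla_b\Phi\|_{L^Q} + \|\Div F\|_{L^1}\|\Phi\|_{L^Q}\right).
$$
\end{thm}

Theorem~\ref{thm:A} was designed for the $\dbarb$ complex on a CR manifold $M^{2n+1}$. Recall that $M$ has finite commutator type $m$ if the real and imaginary parts of its $(1,0)$ vector fields satisfy H\"ormander's condition with $r=m$ at each point. For pseudoconvex $M$, condition $D(q)$ asks that all sums of $q$ eigenvalues of the Levi form at a point be comparable, uniformly on $M$. Condition $Y(q)$ asks that the Levi form have, at each point, either $\max(q+1,n-q+1)$ eigenvalues of one sign or $\min(q+1,n-q+1)$ eigenvalues of each sign.

\begin{thm}[{\cite[Theorems 2 and 3]{Y}}]\label{thm:C}
Let $M^{2n+1}$ be a compact orientable CR manifold and $0 \leq q \leq n$. Assume one of the following.
\begin{enumerate}[(i)]
\item $M$ is pseudoconvex and of finite commutator type $m$, $n \geq 2$, $\dbarb$ has closed range in $L^2$ in every degree, $D(q_0)$ holds for some $1 \leq q_0 \leq n/2$ with $q_0 \leq q \leq n-q_0$, and $Q = 2n+m$.
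\item $M$ satisfies $Y(q)$, and $Q = 2n+2$.
\end{enumerate}
Then the following estimates hold for smooth forms on $M$.
\begin{enumerate}[(a)]
\item If $q \notin \{1,n-1\}$ and $u \perp \ker\boxb$ is a $(0,q)$ form, then
$$\|u\|_{L^{Q/(Q-1)}} \lesssim \|\dbarb u\|_{L^1} + \|\dbarb^* u\|_{L^1}.$$
\item If $0<q<n$ and $v \perp \ker\dbarb$ is a $(0,q-1)$ form, then
$$\|v\|_{L^{Q/(Q-1)}} \lesssim \|\dbarb v\|_{L^1}.$$
\item If $0<q<n$ and $w \perp \ker\dbarb^*$ is a $(0,q+1)$ form, then
$$\|w\|_{L^{Q/(Q-1)}} \lesssim \|\dbarb^* w\|_{L^1}.$$
\end{enumerate}
\end{thm}

Nearly all the work in \cite{Y} goes into Theorem~\ref{thm:A}, and that is the part we simplify. The deduction of Theorem~\ref{thm:C} is included in Section~\ref{sect:CR} for completeness. It is Yung's, and it quotes the same $L^p$ regularity theory for $\boxb$, $1<p<\infty$, as he does.

Yung asked whether linear independence can be relaxed in Theorem~\ref{thm:A}. We use it only to recover $f_1$ from $F$, so it suffices to have a smooth $1$-form $\omega$ near $0$ with $\omega(X_1)=1$ and $\omega(X_j)=0$ for $j>1$. Some hypothesis is needed. For $X_1=X_2=\partial_1$ and $X_3=\partial_2$ on $\R^2$, the choice $f=(f_1,-f_1,0)$ would otherwise bound $\|\Phi\|_{L^\infty}$ by $\|\Phi\|_{W^{1,2}}$.

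The only earlier proof of Theorem~\ref{thm:A} that we know is the original one; the later papers \cite{WY} and \cite{CVY} concern stratified groups, and Euclidean and hyperbolic spaces. That proof smooths $\Phi$ on each hyperplane and then extends the result off the hyperplane. To differentiate the extension, it lifts the vector fields, approximates them on a homogeneous group as in Rothschild-Stein \cite{RS}, and estimates the resulting errors. A perturbation argument handles the fact that $X_2,\dots,X_n$ are not tangent to the hyperplanes.

We keep the slicing of \cite{VS} and the use of the maximal function from \cite{CVS}, and make three changes. First, one mollifier $S_\lambda$ serves for all hyperplanes, and the ordinary divergence theorem is applied to $F$. This removes the extension and the perturbation argument. Second, the derivatives of $S_\lambda\Phi$, in $\lambda$ and along the $X_j$, are shown to be \emph{exactly} averages of $\nabla_b\Phi$. This removes the lifting, the model group and all error terms. Third, the sharp exponent $Q$ is read off from a Jacobian, with no need to describe the set over which one averages.

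The tools have antecedents. Smoothing along the flows of scaled commutators goes back to H\"ormander \cite{H}, and our integral defining $S_\lambda$ is close to the one in \cite{Y}. Integrating by parts in all but one factor of a commutator is a device of Jerison \cite{J}, also used in \cite{CVS,Y}. The relations (\ref{eq:structure}) below come from Nagel-Stein-Wainger \cite{NSW}, and the idea of exploiting them through a differential equation appears in Tao-Wright \cite{TW} and Street \cite{S}. Lemma~\ref{lem:ode} is a version with a parameter of a basic property of exponential maps of singular foliations; see Androulidakis-Skandalis \cite{AS} and, for the scaled vector fields, \cite{AMY}. No result of these papers is assumed.

\section{The $L^1$ duality inequality}\label{sect:duality}

This section proves Theorems~\ref{thm:A} and~\ref{thm:B}. Some $X_j$ is nonzero at $0$, since otherwise every commutator would vanish there. Theorem~\ref{thm:B} is unaffected by renumbering the vector fields and by linear changes of coordinates, so in proving it we may assume that
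\begin{equation}\label{eq:normal}
X_1(0) = (1,\dots,1).
\end{equation}
If $N=1$, then $Q=1$ and $\|\Phi\|_{L^\infty} \leq C\|X_1\Phi\|_{L^1}$ for $\Phi$ supported near $0$, which gives the theorem. From now on $N \geq 2$, and hence $Q \geq 2$.

Functions with compact support in $U$ are extended by zero. We denote by $\Mx$ the Hardy-Littlewood maximal operator on $\R$, which is bounded on $L^Q(\R)$. Constants $C$ depend only on the vector fields and on the auxiliary choices made below.

\begin{lemma}\label{lem:smooth}
For every sufficiently small ball $U$ centered at $0$, there are operators $S_\lambda \colon C^\infty_c(U) \to C^\infty(U)$, $0<\lambda\leq 1$, such that for $x \in U$ and $1 \leq k \leq N$,
\begin{align}
|S_\lambda\Phi(x)| &\leq C\lambda^{-1}\|\Phi\|_{L^Q}, \label{eq:S1}\\
|\nabla_b S_\lambda\Phi(x)| &\leq C\lambda^{-1}\|\nabla_b\Phi\|_{L^Q}, \label{eq:S2}\\
|\Phi(x)-S_\lambda\Phi(x)| &\leq C\lambda^{1/Q}\,\Mx\I_k(x_k), \label{eq:S3}
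\end{align}
where $\I_k(a)$ is the $L^Q$ norm of $\nabla_b\Phi$ on the hyperplane $\{x_k=a\}$.
\end{lemma}

We first show how the theorems follow from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $U$ as in Lemma~\ref{lem:smooth}, of radius less than $1$ and so small that the commutators span at each of its points. If $\nabla_b\Phi=0$, then $\Phi$ is constant, hence zero. So we may normalize $\|\nabla_b\Phi\|_{L^Q}=1$. Put
$$
A = \|f\|_{L^1} + \|\Div F\|_{L^1}\|\Phi\|_{L^Q},
$$
and let $F_k$ be the $k$th Euclidean component of $F$. The divergence theorem for the compactly supported vector field $(S_\lambda\Phi)F$ gives
$$
\int_{\{x_k=a\}} F_k\,S_\lambda\Phi = \int_{\{x_k<a\}} \Big(\sum_{j=1}^n f_j\,X_jS_\lambda\Phi + (\Div F)\,S_\lambda\Phi\Big)\,dx.
$$
By (\ref{eq:S1}) and (\ref{eq:S2}), this is at most $C\lambda^{-1}A$ in absolute value. Together with (\ref{eq:S3}), we obtain
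$$
\left|\int_{\{x_k=a\}} F_k\Phi\right| \leq C\lambda^{1/Q}\,\Mx\I_k(a)\int_{\{x_k=a\}}|f| + C\lambda^{-1}A
$$
for every $a$ and every $\lambda \in (0,1]$. Choose $\lambda = (1+\Mx\I_k(a))^{-Q}$ and integrate over $|a|<1$:
$$
\left|\int_U F_k\Phi\,dx\right| \leq C\|f\|_{L^1} + CA\int_{-1}^1 (1+\Mx\I_k(a))^Q\,da.
$$
Since $\|\I_k\|_{L^Q(\R)}=1$, the maximal theorem bounds the right side by $CA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The matrix $X$ with columns $X_1,\dots,X_n$ has the smooth left inverse $(X^tX)^{-1}X^t$ near $0$. Shrink $U$ so that this holds near $\overline{U}$, and let $(\omega_1,\dots,\omega_N)$ be the first row of the left inverse. Then
$$
f_1 = \sum_{k=1}^N \omega_kF_k, \qquad \Div F = g + \sum_{j=1}^n f_j\Div X_j.
$$
Apply Theorem~\ref{thm:B} to each $\omega_k\Phi$ and sum over $k$.
\end{proof}

It remains to construct $S_\lambda$. Let $Y_1,\dots,Y_\nu$ list the commutators
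$$
[X_{j_1},[X_{j_2},\dots,[X_{j_{d-1}},X_{j_d}]\dots]], \qquad 1 \leq d \leq r,
$$
one for each word $(j_1,\dots,j_d)$, starting with $Y_j=X_j$ for $j \leq n$. By the Jacobi identity, any commutator of length $d \leq r$ is a linear combination, with constant coefficients, of the listed ones of length $d$. Fix a ball $\Omega$ about $0$ on which the $Y_i$ span. Let $d_i$ be the length of $Y_i$, and set
$$
Z_i = \lambda^{d_i}Y_i, \qquad 0 \leq \lambda \leq 1.
$$
On $\Omega$ we have
\begin{equation}\label{eq:structure}
[Z_i,Z_j] = \sum_{l=1}^\nu c_{ij}^l(x,\lambda)\,Z_l,
\end{equation}
with coefficients that are smooth in $x$ and polynomial in $\lambda$. For $d_i+d_j \leq r$ this follows from the remark on the Jacobi identity. For $d_i+d_j>r$, write $[Y_i,Y_j]$ as a combination of the $Y_l$ with smooth coefficients, and note that the exponents in $\lambda^{d_i+d_j-d_l}$ are positive.

Write $\exp(W)x$ for the point reached from $x$ by following a vector field $W$ for unit time. Let $U=\{|x|<\varepsilon\}$ and $B=(-\varepsilon,\varepsilon)^\nu$. For small $\varepsilon$, the map
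$$
E(s,x,\lambda) = \exp\Big(\sum_{i=1}^\nu s_iZ_i\Big)x
$$
is smooth on the compact set $P=\overline{B}\times\overline{U}\times[0,1]$, takes values in $\Omega$, and satisfies $|E-x| \leq C\lambda$. Here and below, smooth on $P$ means smooth in a neighborhood of $P$. Since $P$ includes $\lambda=0$, the bounds we get from smoothness are uniform in $\lambda$. Fix $\eta \in C^\infty_c(B)$ with integral $1$, and define
$$
S_\lambda\Phi(x) = \int_B \Phi(E(s,x,\lambda))\,\eta(s)\,ds.
$$
We need two facts about $E$, both valid once $\varepsilon$ is small enough.

\begin{lemma}\label{lem:ode}
Let $D$ be one of the operators $\partial_{s_i}$, $\lambda\partial_\lambda$, or $Z_i$ acting in the variable $x$. There are smooth functions $a_l$ on $P$, depending on $D$, and smooth functions $b_{li}$ on $P$, such that for all $\Phi \in C^\infty(\Omega)$,
\begin{align}
D(\Phi\circ E) &= \sum_{l=1}^\nu a_l\,(Z_l\Phi)\circ E, \label{eq:forward}\\
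(Z_l\Phi)\circ E &= \sum_{i=1}^\nu b_{li}\,\partial_{s_i}(\Phi\circ E), \qquad 1 \leq l \leq \nu. \label{eq:backward}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:size}
Let $G \geq 0$ be continuous with compact support in $\R^N$. Fix $k$, and let $h(a)$ be the $L^Q$ norm of $G$ on the hyperplane $\{z_k=a\}$. Then for $x \in U$ and $0<\lambda\leq 1$,
$$
\int_B G(E(s,x,\lambda))\,ds \leq C\min\left\{\lambda^{-1}\|G\|_{L^Q},\ \lambda^{\frac1Q-1}\,\Mx h(x_k)\right\}.
$$
\end{lemma}

Their proofs come after that of Lemma~\ref{lem:smooth}.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Call an operator $T$ an \emph{average} if
$$
T\Phi(x,\lambda) = \int_B \Phi(E(s,x,\lambda))\,\theta(s,x,\lambda)\,ds,
$$
where the amplitude $\theta$ is smooth on $P$ and vanishes for $s$ outside the support of $\eta$. Averages form a vector space. If $T$ is an average, then so is $TZ_l$: by (\ref{eq:backward}) and integration by parts in $s$, it has amplitude $-\sum_i\partial_{s_i}(b_{li}\theta)$.

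Expanding the commutator, we can write $Z_l$ as a signed sum of products $Z_{j_1}\cdots Z_{j_d}$ with $j_1,\dots,j_d \leq n$. Absorb the first $d-1$ factors into $T$, one at a time. The last factor is $\lambda X_{j_d}$, so
\begin{equation}\label{eq:absorb}
TZ_l = \lambda\sum_{j=1}^n T_jX_j \quad\text{for some averages } T_1,\dots,T_n.
\end{equation}

Now let $D$ be $\lambda\partial_\lambda$ or one of $\lambda X_1,\dots,\lambda X_n$. By (\ref{eq:forward}), $DS_\lambda\Phi$ is a sum of terms $TZ_l\Phi$, with $T$ an average. Apply (\ref{eq:absorb}) and divide by $\lambda$. Since amplitudes are bounded,
\begin{equation}\label{eq:key}
|\partial_\lambda S_\lambda\Phi(x)| + |\nabla_bS_\lambda\Phi(x)| \leq C\int_B |\nabla_b\Phi|(E(s,x,\lambda))\,ds.
\end{equation}
The first bound of Lemma~\ref{lem:size}, with $G=|\Phi|$ and with $G=|\nabla_b\Phi|$, now gives (\ref{eq:S1}) and (\ref{eq:S2}). Since $S_0\Phi=\Phi$, the second bound and (\ref{eq:key}) give
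$$
|\Phi(x)-S_\lambda\Phi(x)| \leq C\,\Mx\I_k(x_k)\int_0^\lambda t^{\frac1Q-1}\,dt,
$$
which is (\ref{eq:S3}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
Let $W=\sum_i s_iZ_i$ and $\gamma(t)=\exp(tW)x$ for $0 \leq t \leq 1$. Thus $\dot\gamma=W(\gamma)$, $\gamma(0)=x$ and $\gamma(1)=E$. Applying $D$, we find that $\xi=D\gamma$ is the solution of
\begin{equation}\label{eq:variation}
\dot\xi - W'(\gamma)\,\xi = \sum_l \beta_lZ_l(\gamma), \qquad \xi(0)=\sum_l \alpha_lZ_l(x).
\end{equation}
Here $W'$ is the Jacobian matrix of $W$ and, with $e_i$ the standard basis of $\R^\nu$,
$$
(\alpha,\beta)=
\begin{cases}
(0,e_i) & \text{if } D=\partial_{s_i},\\
(0,(d_1s_1,\dots,d_\nu s_\nu)) & \text{if } D=\lambda\partial_\lambda,\\
(e_i,0) & \text{if } D=Z_i.
\end{cases}
$$
For a vector of the form $\sum_l a_l(t)Z_l(\gamma(t))$, the left side of the differential equation in (\ref{eq:variation}) equals
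$$
\sum_l \dot a_l\,Z_l(\gamma) + \sum_j a_j\,[W,Z_j](\gamma).
$$
By (\ref{eq:structure}), such a vector solves (\ref{eq:variation}) if we define the $a_l$ by
$$
\dot a_l + \sum_{i,j} s_i\,c_{ij}^l(\gamma,\lambda)\,a_j = \beta_l, \qquad a_l(0)=\alpha_l.
$$
This system is linear, so its solution exists for $0 \leq t \leq 1$ and depends smoothly on $(s,x,\lambda) \in P$. Uniqueness in (\ref{eq:variation}) gives $DE=\sum_l a_l(1)Z_l(E)$, and (\ref{eq:forward}) follows by the chain rule.

When $D=\partial_{s_i}$ and $s=0$, the solution is $a(t)=te_i$. Hence the $\nu\times\nu$ matrix of coefficients in (\ref{eq:forward}) for $D=\partial_{s_1},\dots,\partial_{s_\nu}$ is the identity at $s=0$, for all $x$ and $\lambda$. By compactness it is invertible on all of $P$ after $\varepsilon$ is decreased. Its inverse gives (\ref{eq:backward}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
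By extending a basis of $V_1$ successively to bases of $V_2,\dots,V_r$, we find a set $J$ of $N$ indices such that $(Y_i(0))_{i\in J}$ is a basis of $\R^N$ and $\sum_{i\in J}d_i=Q$.

The map $\Theta(y,x)=\exp(\sum_i y_iY_i)x$ has $\partial_{y_i}\Theta(0,0)=Y_i(0)$. For small $\varepsilon$, its derivative in the variables $y_J=(y_i)_{i\in J}$ is therefore as close as we like, throughout $B\times U$, to a fixed invertible matrix. As $B$ is convex, $y_J\mapsto\Theta$ is then injective with Jacobian bounded away from zero, uniformly in the other variables. By (\ref{eq:normal}) we may also assume $\partial_{y_1}\Theta_k \geq 1/2$ for each $k$.

Now $E=\Theta(y,x)$ with $y_i=\lambda^{d_i}s_i$. So $s_J\mapsto E$ is injective with Jacobian at least $\lambda^Q/C$ in absolute value, and $\partial_{s_1}E_k \geq \lambda/2$. Change variables in $s_J$, respectively in $s_1$, and recall that $|E-x| \leq C\lambda$. For every Borel function $H \geq 0$ this gives
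\begin{align}
\int_B H(E)\,ds &\leq C\lambda^{-Q}\int_{|z_k-x_k|\leq C\lambda} H(z)\,dz, \label{eq:cv1}\\
\int_B h(E_k)\,ds &\leq C\lambda^{-1}\int_{|a-x_k|\leq C\lambda} h(a)\,da \leq C\,\Mx h(x_k). \label{eq:cv2}
\end{align}
The first bound of the lemma follows from H\"older's inequality and (\ref{eq:cv1}) with $H=G^Q$.

For the second, take $H(z)=G(z)^Qh(z_k)^{1-Q}$, with $H=0$ on the hyperplanes where $h$, and hence $G$, vanishes. The integral of $H$ over $\{z_k=a\}$ is $h(a)$, so the right side of (\ref{eq:cv1}) is at most $C\lambda^{1-Q}\Mx h(x_k)$. Since $G(z)=H(z)^{1/Q}h(z_k)^{1-1/Q}$, H\"older's inequality and (\ref{eq:cv2}) yield
\[
\int_B G(E)\,ds \leq \Big(\int_B H(E)\,ds\Big)^{\frac1Q}\Big(\int_B h(E_k)\,ds\Big)^{1-\frac1Q} \leq C\lambda^{\frac1Q-1}\,\Mx h(x_k). \qedhere
\]
\end{proof}

\section{The Gagliardo-Nirenberg inequalities for $\dbarb$}\label{sect:CR}

We deduce Theorem~\ref{thm:C} by the duality argument of \cite{LS,Y}. Inner products and adjoints refer to a fixed Hermitian metric on $M$. The $NL^p_1$ norm of a form is defined through its coefficients in finitely many local frames, the $X_j$ being the real and imaginary parts of the $(0,1)$ vector fields of the frame.

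We quote the following regularity theorem. \emph{Under either hypothesis of Theorem~\ref{thm:C}, $\boxb$ has closed range on $L^2$ $(0,q)$ forms. Let $K$ be its inverse on $(\ker\boxb)^\perp$, extended by zero on $\ker\boxb$. Then $K$ maps smooth forms to smooth forms, and the operators
$$
\dbarb K, \qquad \dbarb^*K, \qquad K\dbarb, \qquad K\dbarb^*
$$
are bounded from $L^p$ to $NL^p_1$ for $1<p<\infty$.} The last two operators are the relative fundamental solutions of $\dbarb^*$ and of $\dbarb$. In case (i) the theorem is due to Koenig \cite[Theorem 5.12 and Corollary 5.13]{K}. For case (ii) see Folland-Kohn \cite{FK} and Rothschild-Stein \cite{RS}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\sigma$ be a smooth $(0,d)$ form such that either $\dbarb\sigma=0$ and $d<n$, or $\dbarb^*\sigma=0$ and $d>0$. We claim that for all smooth $(0,d)$ forms $\psi$,
\begin{equation}\label{eq:pair}
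|\langle\sigma,\psi\rangle| \leq C\|\sigma\|_{L^1}\|\psi\|_{NL^Q_1}.
\end{equation}

Near a point of $M$, choose an orthonormal frame $\overline{L}_j=X_j+iX_{n+j}$, $1 \leq j \leq n$, of $(0,1)$ vector fields. The real fields $X_1,\dots,X_{2n}$ are linearly independent. The one remaining direction is reached by a commutator of length at most $m$ in case (i), and of length $2$ in case (ii), where the Levi form is nowhere zero. So Theorem~\ref{thm:A} holds near the point, for every ordering of the $X_j$, with an exponent at most $Q$. By H\"older's inequality it holds with $Q$. Take a finite partition of unity $\sum\chi^2=1$ subordinate to such neighborhoods.

Let $\sigma_I$, $|I|=d$, be a coefficient of $\sigma$ in the dual frame. If $\dbarb\sigma=0$ and $d<n$, pick $j \notin I$ and put $J=I\cup\{j\}$. If $\dbarb^*\sigma=0$ and $d>0$, pick $j \in I$ and put $J=I\setminus\{j\}$. The $J$th component of the equation for $\sigma$ reads, respectively,
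$$
\sum_{l\in J}\pm\overline{L}_l\,\sigma_{J\setminus\{l\}} = O(|\sigma|) \qquad\text{or}\qquad \sum_{l\notin J}\pm L_l\,\sigma_{J\cup\{l\}} = O(|\sigma|).
$$
After multiplication by $\chi$, either equation takes the form $\sum_{l=1}^{2n}X_lf_l=g$, with $f_j=\pm\chi\sigma_I$ and $|f|+|g| \leq C|\sigma|$. Apply Theorem~\ref{thm:A} with $X_j$ listed first and $\Phi=\chi\overline{\psi_I}\rho$, where $\rho$ is the density of the volume form in local coordinates. Summing over $I$ and $\chi$ proves (\ref{eq:pair}).

Next, for $u$, $v$, $w$ as in the theorem and smooth forms $\phi$ of the matching degree, we have
\begin{align*}
\langle u,\phi\rangle &= \langle\dbarb u,\dbarb K\phi\rangle + \langle\dbarb^*u,\dbarb^*K\phi\rangle,\\
\langle v,\phi\rangle &= \langle\dbarb v,K\dbarb\phi\rangle,\\
\langle w,\phi\rangle &= \langle\dbarb^*w,K\dbarb^*\phi\rangle.
\end{align*}
The first identity holds because $\phi-\boxb K\phi \in \ker\boxb$. For the second, $\dbarb\phi$ is orthogonal to $\ker\boxb$, so $\dbarb\phi=\boxb K\dbarb\phi$, that is,
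$$
\dbarb(\phi-\dbarb^*K\dbarb\phi) = \dbarb^*\dbarb K\dbarb\phi.
$$
The ranges of $\dbarb$ and $\dbarb^*$ are orthogonal, so both sides vanish. Hence $v$ is orthogonal to $\phi-\dbarb^*K\dbarb\phi$, as required. The third identity follows on exchanging $\dbarb$ and $\dbarb^*$.

The restrictions on $q$ ensure that each of $\dbarb u$, $\dbarb^*u$, $\dbarb v$ and $\dbarb^*w$ either vanishes or is an admissible $\sigma$ in (\ref{eq:pair}). By the regularity theorem with $p=Q$, the form paired with it has $NL^Q_1$ norm at most $C\|\phi\|_{L^Q}$. Taking the supremum over smooth $\phi$ with $\|\phi\|_{L^Q} \leq 1$ gives (a), (b) and (c).
\end{proof}

\end{document}
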